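\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cG{\mathcal{G}}
\newcommand\fg{\mathfrak{g}}
\newcommand\ff{\mathfrak{f}}
\newcommand\spn[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Polynomial geodesic growth in every nilpotency class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F65, 20F18, 20F10}
\keywords{Geodesic growth; virtually nilpotent group; invariant polytope; Hilbert's tenth problem.}

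\begin{abstract}
Suppose that an element of a finitely generated group $G$ has normal closure of finite index, and lies in an abelian subgroup whose normalizer has finite index. We prove that $G$ has polynomial geodesic growth for some finite generating set. It follows that every finitely generated virtually nilpotent group embeds in a group with this property. For virtually nilpotent groups of class at most two we characterize the property by an inequality involving a representation of a finite group. In class three, recognizing it is at least as hard as Hilbert's tenth problem over $\QQ$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Gromov \cite{Gromov}, the groups of polynomial volume growth are the virtually nilpotent ones. It is natural to ask for a similar description when one counts geodesics instead of elements. The \emph{geodesic growth function} $\Gamma_{G,X}(n)$ is the number of geodesic words of length at most $n$ over a finite symmetric generating set $X$ of $G$. Its behaviour depends on $X$, and we say that $G$ \emph{has polynomial geodesic growth} if $\Gamma_{G,X}$ is bounded by a polynomial for at least one $X$. Such a group is virtually nilpotent, but the converse fails already for $\ZZ^2$.

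Bridson, Burillo, Elder and \v Suni\'c \cite{BBES} proved that $G$ has polynomial geodesic growth if the normal closure of some element is abelian and of finite index. Bishop \cite{Bishop} showed that the geodesic growth of a virtually abelian group is always polynomial or exponential. Bishop and Elder \cite{BE} found a virtually Heisenberg group of polynomial geodesic growth, and asked which nilpotency classes can occur. The strongest earlier results that we know of are those of Bodart \cite{Bodart}. He associates a polytope to each generating set of a virtually nilpotent group, and gives a condition on its facets that is equivalent to subexponential geodesic growth. In class at most two he proves that the growth is then polynomial, which reduces the classification of these groups to an existence problem for polytopes. In class three he exhibits a generating set with intermediate geodesic growth. All the polynomial examples in these papers are virtually of class at most two.

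Section \ref{sec:defn} fixes notation. In Section \ref{sec:three} we describe an obstruction to polynomial growth, which shows that one cannot simply replace ``abelian'' by ``nilpotent'' in the theorem of \cite{BBES}. In Section \ref{sec:main} we prove that the theorem nevertheless extends to every class.

\begin{theorem}[Main Theorem]\label{t:main}
Let $G$ be a finitely generated group, and let $x\in G$ have normal closure of finite index. If $x$ lies in an abelian subgroup whose normalizer has finite index in $G$, then $G$ has polynomial geodesic growth.
\end{theorem}

The theorem of \cite{BBES} is the case in which the abelian subgroup is normal. The first part of the following corollary answers \cite[Question 1]{BE}.

\begin{corollary}\label{c:embed}
For every $s\ge1$ there is a group of polynomial geodesic growth that is virtually nilpotent of class $s$ and of no smaller class. A finitely generated group embeds in a group of polynomial geodesic growth if and only if it is virtually nilpotent.
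\end{corollary}

In Section \ref{sec:two} we solve Bodart's existence problem, and so obtain a necessary and sufficient condition in class at most two. To state it, let $L$ be a finite group and $W$ a finite-dimensional $\QQ L$-module. Write $W^L$ for the fixed subspace, and $W\ominus L$ for the quotient of $W$ by a cyclic submodule of largest dimension. Thus $W\ominus L$ is obtained by subtracting the regular representation from $W$ and replacing negative multiplicities by zero. For a finite group $K$, define recursively $\mu(K,0)=0$ and, for $W\neq0$,
\begin{equation}\label{e:mu}
\mu(K,W)=\max\bigl\{\,|L|+\mu(L,W\ominus L)\ :\ L\le K,\ W^L\ne0\,\bigr\}.
\end{equation}

\begin{theorem}\label{t:two}
Let $G$ be an infinite finitely generated group with a finite-index normal subgroup $H$ that is torsion-free and nilpotent of class at most two. Let $V=(H/[H,H])\otimes\QQ$, and let $F\le\mathrm{GL}(V)$ be the finite group generated by $-I$ and the conjugation action of $G$. If
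\[
\mu(F,V)\le\tfrac12|F|,
\]
then $G$ has polynomial geodesic growth. Otherwise $\Gamma_{G,X}$ is exponential for every $X$.
\end{theorem}

One would like such a test in every class. In Section \ref{sec:h10} we show what it would have to accomplish.

\begin{theorem}\label{t:h10}
There is an algorithm that takes a polynomial with integer coefficients, in any number of variables, and returns a finite presentation of a group $G$, virtually nilpotent of class at most three, such that $G$ has polynomial geodesic growth if and only if the polynomial has a rational zero.
\end{theorem}

The main theorem of the recent preprint \cite{H10Q} is that no algorithm decides whether an integer polynomial has a rational zero. Given that result, which we use nowhere else, polynomial geodesic growth is undecidable among virtually nilpotent groups of class at most three. So no effective criterion can extend Theorem \ref{t:two} to the next class.

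\section{Definitions and first properties}\label{sec:defn}

Generating sets are finite and symmetric, and $|w|$ denotes the length of a word $w$. Unless otherwise stated, $G$ is an infinite, finitely generated, virtually nilpotent group, and $H$ is a torsion-free nilpotent normal subgroup of finite index, of any class. We define $V\neq0$ and $F$ as in Theorem \ref{t:two}. Convex hulls and linear functionals are taken over $\RR$.

Fix a transversal $R\ni1$ for $H$ in $G$. Extend the natural map $\pi\colon H\to V$ to $G$ by setting $\pi(hr)=\pi(h)$ for $r\in R$. Then, for $g\in G$ and $h\in H$,
\[
\pi(hg)=\pi(h)+\pi(g),\qquad \pi(gh)=\pi(g)+g\cdot\pi(h).
\]
The ideas in the rest of this section are from \cite{Bodart}.

\begin{definition}
A finite set $A=-A\subset V$ is \emph{separated} if $FA$ spans $V$ and no proper face of the polytope $\conv(FA)$ contains two points of $A$.
\end{definition}

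Given a generating set $X$, let $\cG$ be the Cayley graph of $G/H$, with one directed edge from $Hg$ to $Hgx$ for each $x\in X$. The closed path that starts at $Hg$ and is labelled $w$ has \emph{velocity} $g\cdot\pi(w)/|w|$. This is the average of the displacements $\pi(g'x)-\pi(g')$ along its edges, so it does not depend on the starting point.

Let $A_X=-A_X$ be the set of velocities of the simple cycles through the vertex $H$. Then $FA_X$ is the set of velocities of all simple cycles. Put $P_X=\conv(FA_X)$. The edges of a closed path can be partitioned into simple cycles, so its velocity lies in $P_X$. Hence $FA_X$ spans $V$, and a closed path whose velocity lies on the boundary of $P_X$ has a geodesic label.

\begin{lemma}[Bodart \cite{Bodart}]\label{l:disjoint}
Suppose that $\Gamma_{G,X}$ is not exponential. Then distinct simple cycles of $\cG$ whose velocities lie on a common proper face of $P_X$ have no vertex in common. In particular, $A_X$ is separated.
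\end{lemma}

\begin{proof}
Suppose that two such cycles share a vertex, and read their labels $a,b$ from that vertex. Every concatenation of copies of $a$ and $b$ labels a closed path with velocity on the given face, and so is geodesic. Different sequences of $a$'s and $b$'s give different words, because the sequence is recovered by cutting the path at each return to the common vertex. Thus $\Gamma_{G,X}$ is exponential.
\end{proof}

\section{Geodesic growth in some groups of class three}\label{sec:three}

In this section we assume that the rational Mal'cev Lie algebra of $H$ is a graded algebra $\fg=V\oplus V_2\oplus V_3$ generated by $V$. We regard $H$ as a subgroup of $\fg$ under the Baker--Campbell--Hausdorff product $*$. The use of a quadratic integral in the next proof is suggested by Bodart's analysis of one generating set of a virtually Engel group \cite{Bodart}. We need an argument that applies to all generating sets.

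\begin{proposition}\label{p:edge}
Suppose that $P_X$ has an edge $[u,v]$ such that $[u,[u,v]]$ and $[v,[u,v]]$ are linearly independent in $V_3$. Then $\Gamma_{G,X}$ is not bounded by a polynomial.
\end{proposition}

\begin{proof}
We may assume that $\Gamma_{G,X}$ is not exponential. Let $\lambda$ be a linear functional whose maximum on $P_X$ is $1$, attained exactly on the given edge. Call a simple cycle of $\cG$ \emph{tight} if its velocity lies on this edge. Tight cycles are pairwise disjoint by Lemma \ref{l:disjoint}, and both $u$ and $v$ are velocities of tight cycles. Choose a linear functional $\xi$ and $\sigma>0$ such that $\xi(u)>0>\xi(v)$ and $|\xi|\ge\sigma$ on the velocities of all tight cycles.

We consider only words $w$ that represent elements of $H$, viewed as closed paths at the vertex $H$. The \emph{excess} of $w$ is $|w|-\lambda(\pi(w))\ge0$. A \emph{run} is a maximal nonempty subpath that follows a tight cycle. When $w$ is decomposed into simple cycles, each cycle that is not tight contributes at least a fixed positive amount to the excess. So a word of excess at most $c$ has $O_c(1)$ letters outside its runs, and therefore $O_c(1)$ runs.

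Suppose that the runs have lengths $n_1,\dots,n_k$ and follow cycles of velocities $v_1,\dots,v_k$. Let $f$ be the continuous function on $[0,\sum n_i]$ that vanishes at $0$ and has slope $\xi(v_i)$ on consecutive intervals of length $n_i$. We claim that there is a function $J\colon\fg\to\RR$ such that, for words of excess at most $c$,
\begin{equation}\label{e:J}
J(w)=\int f^2+O_c(|w|^2).
\end{equation}

By hypothesis, $u$ and $v$ generate a free nilpotent subalgebra $\mathfrak h\le\fg$ of class three. Embed $\mathfrak h$ in the truncated tensor algebra on $u,v$. For $z\in\mathfrak h$, let $J(z)$ be the value of $2\,\xi\otimes\xi\otimes\lambda$ on the cubic part of $\exp z$. Extend $J$ to $\fg$ using a graded linear projection onto $\mathfrak h$; it is then a polynomial, homogeneous of degree three for the grading. The cubic part of $\exp(n_1v_1)\cdots\exp(n_kv_k)$ is the integral of $v(t_1)\otimes v(t_2)\otimes v(t_3)$ over $t_1<t_2<t_3$, where $v(t)=v_i$ on the $i$th interval. Since $\lambda(v_i)=1$, this gives
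\[
J(n_1v_1*\dots*n_kv_k)=\int f^2.
\]
Now $w=g_0h_1^{m_1}g_1\cdots h_k^{m_k}g_k$ in $H$, where the $g_i,h_i$ lie in a finite subset of $H$ depending on $c$, and $m_i\pi(h_i)=n_iv_i+O(1)$. By the Baker--Campbell--Hausdorff formula, the components of degree $j$ of $w$ and of $n_1v_1*\dots*n_kv_k$ differ by $O_c(|w|^{j-1})$. This proves \eqref{e:J}.

Let $\eta(c)$ be the lower limit of $J(w)/|w|^3$ as $|w|\to\infty$ through words of excess at most $c$. It is non-increasing in $c$. The integral of $f^2$ over the $i$th interval is at least $\sigma^2n_i^3/12$, so
\begin{equation}\label{e:runs}
\int f^2\ge\frac{\sigma^2}{12k^2}\Bigl(\sum n_i\Bigr)^3 .
\end{equation}
Hence $\eta(c)>0$. On the other hand, a path can alternate $m$ times between long runs of velocities $u$ and $v$, joined by fixed connecting paths. Take the runs of each kind to have equal lengths, in such a ratio that their contributions to $f$ cancel up to a bounded error. The excess is then $O(m)$, and $|f|=O(|w|/m)$ when the runs are long. Thus $\eta(c)\to0$ as $c\to\infty$, and there are arbitrarily large integers $c$ with $\eta(c)<\eta(c-1)$.

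Fix such a $c$, and fix $\eta'$ with $\eta(c)<\eta'<\eta(c-1)$. Take a sequence of words $w$ realizing $\eta(c)$. Passing to a subsequence, we may assume that $k$ and $v_1,\dots,v_k$ are constant. By \eqref{e:runs}, $k^2\ge\sigma^2/(12\eta(c))$.

Lengthen each run of $w$ by any number, between $0$ and $\delta|w|$, of full turns around its cycle. This gives at least $(\delta|w|)^k$ distinct words $w'$ of length $O(|w|)$, all with the same excess as $w$. The ratio $\int f^2/(\sum n_i)^3$ is a continuous function of the proportions $n_i/\sum n_j$. So we can fix $\delta>0$ such that $J(w')\le\eta'|w'|^3$ for all these $w'$, once $w$ is far enough along the sequence.

If $w'$ is not geodesic, then a geodesic for the same element has excess at most $c-1$, length at least $|w'|-c$, and the same value of $J$. For long words this contradicts $\eta'<\eta(c-1)$. So eventually all the words $w'$ are geodesic, and $\Gamma_{G,X}$ is not bounded by a polynomial of degree less than $k$. Finally, $k\to\infty$ as $c\to\infty$.
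\end{proof}

\begin{example}
Let $H$ be free nilpotent of class three on $a,b$, and let $G=H\rtimes C_2$, where $C_2$ exchanges $a$ and $b$. The normal closure of $a$ is nilpotent and has index two. For every $X$, every edge of the polygon $P_X$ satisfies the hypothesis of Proposition \ref{p:edge}. So $G$ does not have polynomial geodesic growth.
\end{example}

\section{Proof of the Main Theorem}\label{sec:main}

Suppose that a letter $y$ has abelian normal closure in $H$. Its occurrences at a given vertex of $\cG$ then contribute linearly to the value of a word, and Carath\'eodory's theorem gathers them into boundedly many \emph{real} powers of $y$. The difficulty is to round the exponents at bounded cost, and the first two lemmas deal with this. The first is a quantitative relative of the fact that a sum of $d$ continua in independent directions in $\RR^d$ has interior points \cite{BJJ}.

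\begin{lemma}[Sums along a path]\label{l:path}
Let $\gamma\subset\RR^d$ be a compact path-connected set containing $0$, and let $c>0$. Every $z\in c\conv(\gamma\cup-\gamma)$ is a sum of at most $d+d(c+d)$ points of $\gamma\cup-\gamma$.
\end{lemma}

\begin{proof}
We may assume that $\gamma$ spans $\RR^d$. Choose $f_1,\dots,f_d\in\gamma$ with $|\det(f_1,\dots,f_d)|$ maximal, and use them as the coordinate basis. By Cramer's rule, $\gamma\subset[-1,1]^d$. Let $\gamma_i\colon[0,1]\to\gamma$ be a path from $0$ to $f_i$. The map $(t_1,\dots,t_d)\mapsto\sum\gamma_i(t_i)$ induces a self-map of the torus $\RR^d/\ZZ^d$. Straightening the paths shows that this map is homotopic to the identity, so it is onto. Therefore $z=\sum\gamma_i(t_i)+\sum n_if_i$ for some $t_i$ and some integers $n_i$. Comparing coordinates gives $|n_i|\le c+d$.
\end{proof}

\begin{lemma}[Rounding]\label{l:round}
Let $E$ be a finite set of upper unitriangular integer matrices of size $d$, and let $c>0$. There is a constant $C$ with the following property. Let $h_0=I,h_1,\dots,h_\ell$ be any sequence with $h_t^{-1}h_{t+1}\in E$ for all $t$, and put
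\[
Y=\{\pm h_te_i : 0\le t\le\ell,\ 1\le i\le d\},
\]
where $e_1,\dots,e_d$ is the standard basis. Then every point of $\ZZ^d\cap c\conv Y$ is a sum of at most $C$ elements of $Y$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d\le1$ being clear. Let $Y'\subset\ZZ^{d-1}$ consist of the vectors $\pm h_te_i$ with $i<d$, and let $B=\conv Y'$. Put $p_t=h_te_d-e_d\in\ZZ^{d-1}$. Then $p_0=0$ and
\[
p_{t+1}-p_t=h_t(h_t^{-1}h_{t+1}-I)e_d\in c_1B,
\]
where $c_1$ depends only on $E$. Let $\gamma$ be the polygonal path through $p_0,\dots,p_\ell$.

A point $m\in\ZZ^d\cap c\conv Y$ can be written as $ke_d+z+b$, with $z\in c\conv(\gamma\cup-\gamma)$ and $b\in cB$. Here $k$ is the last coordinate of $m$, so it is an integer with $|k|\le c$. By Lemma \ref{l:path}, $z$ is a sum of at most $c_2=c_2(c,d)$ points of $\gamma\cup-\gamma$. Replace each of these by an endpoint $\pm p_t$ of a segment containing it. We obtain
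\[
m=ke_d+\sum\pm p_t+m',\qquad m'\in\ZZ^{d-1}\cap(c+c_1c_2)B,
\]
where the sum has at most $c_2$ terms. Each $\pm p_t$ is a sum of two elements of $Y$, and the inductive hypothesis applies to $m'$.
\end{proof}

\begin{lemma}[Gathering a generator]\label{l:gather}
Let $X$ generate $G$, and let $y\in X\cap H$ have abelian normal closure in $H$. There is a constant $C$ with the following property. If $w=u_0yu_1y\cdots yu_k$, where the words $u_1,\dots,u_{k-1}$ represent elements of $H$, then $w$ is equal in $G$ to a word of length at most $|w|+C$ that is obtained from $u_0u_1\cdots u_k$ by inserting at most $C$ words, each representing an element of $H$.
\end{lemma}

\begin{proof}
We may assume that $k\ge1$ and that $u_0$ and $u_k$ are empty. Write the normal closure $M\cong\ZZ^d$ of $y$ in $H$ additively. Since $H$ is nilpotent, $M$ has a basis $e_1,\dots,e_d$ in which $H$ acts by upper unitriangular matrices.

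Let $u=u_1\cdots u_{k-1}$, and let its prefix of length $t$ represent $h_tr_t$, with $h_t\in H$ and $r_t\in R$. The elements $h_t^{-1}h_{t+1}$ lie in the finite set $H\cap RXR^{-1}$, so Lemma \ref{l:round} applies to the matrices of the $h_t$. For $a\in M$, inserting a word for $r_t^{-1}ar_t$ at position $t$ multiplies $u$ on the left by $h_t\cdot a\in M$, and the effects of several insertions add. In particular $w=mu$, where $m=\sum_{j=1}^kh_{t_j}\cdot y$ for certain positions $t_j$ with $r_{t_j}=1$.

By Carath\'eodory's theorem, $m=\sum\alpha_j\,h_{t_j}\cdot y$, where $\alpha_j\ge0$, $\sum\alpha_j=k$, and at most $d+1$ of the $\alpha_j$ are nonzero. Insert $y^{\lfloor\alpha_j\rfloor}$ into $u$ at position $t_j$. This takes at most $d+1$ insertions and at most $k$ letters. The remainder $m-\sum\lfloor\alpha_j\rfloor h_{t_j}\cdot y$ lies in $M\cap c\conv Y$, where $c$ is $d+1$ times the $\ell^1$-norm of $y$. By Lemma \ref{l:round} it is a sum of boundedly many terms $\pm h_t\cdot e_i$. Each term is supplied by inserting a word of bounded length for $r_t^{-1}e_i^{\pm1}r_t$.
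\end{proof}

The next lemma plays the role of the ``highways beat byways'' lemma of \cite{BBES}. Its proof is a subdivision argument of the kind used in \cite{Bodart}.

\begin{lemma}[Shortcuts lift]\label{l:lift}
Let $\mathcal B$ be a finite set of nonempty words over a generating set $X$ of $G$, and let $\theta>0$. Suppose that concatenations $v$ of words from $\mathcal B$ have length at most $(\theta+o(1))|v|$ in $G/[H,H]$ as $|v|\to\infty$. Then the same bound holds in $G$.
\end{lemma}

\begin{proof}
Let $H=H_1\ge H_2\ge\cdots$ be the lower central series. We assume the bound in $G/H_j$, where $j\ge2$, and prove it in $G/H_{j+1}$. Given $\varepsilon>0$, fix a large $\ell$. Cut $v$ into concatenations of length between $\ell$ and $2\ell$, followed by a remainder of length less than $\ell$. Replace each piece $v_i$ other than the remainder by a word of length at most $(\theta+\varepsilon)|v_i|$ that is equal to it modulo $H_j$.

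The errors lie in a finite subset of $Z=H_j/H_{j+1}$. So do all their conjugates, because $H$ centralizes $Z$. The abelian group $Z$ is generated by finitely many commutators $[g,h]$ with $g\in H$ and $h\in H_{j-1}$, and the total error is a product of powers of these with exponents $O_\ell(|v|)$. Since $[g,h]^{ab}=[g^a,h^b]$ in $Z$, it can be corrected by a word of length $O_\ell(\sqrt{|v|})$.
\end{proof}

\begin{proposition}\label{p:suff}
Let $A=A^{-1}$ be a finite subset of $H$ that $\pi$ maps bijectively onto a separated set. If every element of $A$ has abelian normal closure in $H$, then $G$ has polynomial geodesic growth.
\end{proposition}

\begin{proof}
Let $\|\cdot\|$ be the $F$-invariant norm whose unit ball is $\conv(F\pi(A))$. Since $\pi(A)$ is separated, there is $\theta\in(0,1)$ with $\|\pi(a)+\pi(b)\|\le2\theta$ for all distinct $a,b\in A$. Let $S$ be any generating set of $G$. The vectors $\pi(gs)-\pi(g)$, for $g\in G$ and $s\in S$, form a finite set; choose $N\ge1$ such that they all have norm at most $\theta N$. Put
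\[
X=S\sqcup\{y_a:a\in A\},\qquad y_a=a^N.
\]
A \emph{block} is either a letter of $S$ or a word $y_ay_b$ with $a\ne b$.

\begin{claim}\label{cl:blocks}
Concatenations $v$ of blocks satisfy $d_X(1,v)\le(\theta+o(1))|v|$.
\end{claim}

By the choice of $\theta$ and $N$ we have $\|\pi(v)\|\le\theta N|v|$. Hence $\pi(v)=\sum\alpha_{r,a}\,r\cdot\pi(y_a)$, summed over $r\in R$ and $a\in A$, with $\alpha_{r,a}\ge0$ and $\sum\alpha_{r,a}\le\theta|v|$. The product $h$ of the elements $ry_a^{\lfloor\alpha_{r,a}\rfloor}r^{-1}$ has length at most $\theta|v|+O(1)$. Moreover $\pi(h^{-1}v)$ is bounded, so $h^{-1}v$ takes finitely many values modulo $[H,H]$. The claim now follows from Lemma \ref{l:lift}.

Let $w$ be a geodesic word, and mark a maximal family of disjoint occurrences of blocks in $w$. Each maximal unmarked subword is then a power of a single letter $y_a$. If at most $k$ blocks are ever marked, then $\Gamma_{G,X}(n)=O(n^{k+1})$. So it suffices to bound the length of the word $u$ formed by the marked letters.

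The \emph{type} of an unmarked letter is the pair consisting of the letter and the coset of $H$ represented by the prefix before it. There are at most $|A|\,|R|$ types, and the subword between two letters of the same type represents an element of $H$. Apply Lemma \ref{l:gather} to the original unmarked letters of each type in turn. Each application deletes and inserts only words representing elements of $H$, so it does not alter the types of the letters still to be treated.

The result is a word $w'$, equal to $w$ in $G$, that has length at most $|w|+C'$ and is obtained from $u$ by inserting words in at most $C'$ places. Here $C'$ is independent of $w$. Since $w$ is geodesic, every subword $v$ of $w'$ satisfies $d_X(1,v)\ge|v|-C'$. The insertions cut $u$ into at most $C'+1$ subwords of $w'$. Each becomes a concatenation of blocks after removing at most one letter from each end. As $\theta<1$, Claim \ref{cl:blocks} bounds their lengths, and hence bounds $|u|$.
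\end{proof}

\subsection*{Proof of the Main Theorem}
We may assume that $G$ is infinite. By Dietzmann's lemma, an element of finite order with finitely many conjugates has finite normal closure. So every quotient of $G$ in which $x$ has these two properties is finite.

Let $M$ be the given abelian subgroup, and let $G_0$ be a finite-index normal subgroup of $G$ that normalizes $M$. The subgroup $M\cap G_0$ has finitely many conjugates in $G$, all abelian and normal in $G_0$. By Fitting's theorem they generate a nilpotent normal subgroup $N$ of $G$. Both $[x,G_0]$ and a positive power of $x$ lie in $M\cap G_0$, so $G/N$ is finite. Thus $G$ is virtually nilpotent, and we may choose $H\le G_0$.

Take $k\ge1$ with $a=x^k\in H$. The $H$-conjugates of $x$ generate an abelian group, which is finitely generated, as are all subgroups of $G$. Its image in $G/\langle\!\langle a\rangle\!\rangle$ has finite exponent, so it is finite. Hence $x$ has finite order and finitely many conjugates in this quotient, and $\langle\!\langle a\rangle\!\rangle$ has finite index in $G$. Therefore $F\pi(a)$ spans $V$.

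A proper face of a polytope with $0$ in its interior cannot contain two opposite points, so $\{\pm\pi(a)\}$ is separated. The normal closure of $a$ in $H$ lies in $M$, so Proposition \ref{p:suff} applies to $A=\{a,a^{-1}\}$. \qed

\subsection*{Proof of Corollary \ref{c:embed}}
Take an oriented cycle with $s+1$ edges $\alpha_0,\dots,\alpha_s$. Consider the ring with $\ZZ$-basis the directed paths of lengths $0,\dots,s$, in which the product of two paths is their concatenation, or zero if this is undefined or too long. The units $x_i=1+\alpha_i$ generate a torsion-free nilpotent group $B$ of class at most $s$. The subgroup $\langle x_1,\dots,x_s\rangle$ is the unitriangular group $U_{s+1}(\ZZ)$. So $B$ has class exactly $s$ and, being torsion-free, so do its subgroups of finite index.

Rotation of the cycle defines $G_s=B\rtimes C_{s+1}$, in which the normal closure of $x_0$ is $B$. The paths containing $\alpha_0$ span an ideal $I$. We have $I^2=0$, since no path of length at most $s$ repeats an edge. Thus $x_0$ lies in the abelian normal subgroup $B\cap(1+I)$ of $B$, and the Main Theorem applies to $G_s$. For any finite group $Q$ it also applies to $G_s\wr Q$, with $x$ the copy of $x_0$ in one coordinate.

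Now let $G$ be finitely generated and virtually nilpotent. A finitely generated torsion-free nilpotent group embeds in some $U_{s+1}(\ZZ)$ (see \cite[Chapter 5]{Segal}). By the Kaloujnine--Krasner theorem, $G$ embeds in $H\wr(G/H)$, and hence in $G_s\wr(G/H)$ for some $s$. Conversely, geodesic growth bounds volume growth, so the subgroups of a group of polynomial geodesic growth are virtually nilpotent by \cite{Gromov}. \qed

\section{Groups of class at most two}\label{sec:two}

In class at most two every element of $H$ has abelian normal closure in $H$. It therefore remains to decide when a separated set exists. We first turn this into a question about the number of points on a face, and then compute that number.

Let $K$ be a finite group and $W$ a finite-dimensional $\QQ K$-module. A \emph{$K$-configuration} in $W$ is a finite free $K$-set $\cA$ with an equivariant map to $W$, such that every nonzero linear functional has a positive maximum on $\cA$. We speak of the elements of $\cA$ as points of $W$, although several may occupy the same position. A \emph{face} of $\cA$ is the set of elements at which some nonzero functional attains its maximum. Let $\nu(K,W)$ be the least $n$ for which some $K$-configuration has at most $n$ elements in each face, with $\nu(K,0)=0$.

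We shall often use the following \emph{stability} property: after a sufficiently small equivariant movement of its points, $\cA$ is still a configuration, and each new face is contained in an old one. This follows from the compactness of the unit sphere of functionals.

The next proof is an equivariant version of the familiar procedure of subdividing edges to obtain a proper colouring (cf.~\cite{IJ}).

\begin{lemma}[Colouring]\label{l:colour}
There is a separated set in $V$ if and only if $\nu(F,V)\le|F|/2$.
\end{lemma}

\begin{proof}
Let $A$ be separated, and let $A^+$ contain one point from each pair $\pm a$ in $A\smallsetminus\{0\}$. The map $(f,a)\mapsto fa$ makes $F\times A^+$ a configuration. For each $f\in F$, a face contains at most one element of $\{\pm f\}\times A^+$. So $\nu(F,V)\le|F|/2$.

Conversely, take a configuration whose faces have at most $n=|F|/2$ elements. Write $\iota=-I\in F$, and colour the points equivariantly by the $n$ elements of $F/\langle\iota\rangle$. We shall add coloured points until no face repeats a colour. The positions of the points of any one colour then form a separated set.

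We maintain an $F$-invariant family of subsets, called \emph{cells}, such that each face lies in a cell, each cell has at most $n$ elements, and no cell contains a pair $\{a,\iota a\}$. Initially the cells are the faces. A \emph{clash} is a pair of points of the same colour in a common cell. Its \emph{deficit} is the number of colours that are missing from at least one cell containing it. Every deficit is positive, since cells have at most $n$ elements.

Choose a clash $e=\{a,b\}$ of largest deficit, and a colour $\omega$ missing from some cell containing it. The translates $fe$, for $f\in F$, are pairwise disjoint: if $fa=b$ then $f$ fixes a colour, so $b=\iota a$, which is excluded. Add a free orbit of points $m_f$, where $m_f$ has position $\frac12(1+\varepsilon)(fa+fb)$ and colour $f\omega$. A \emph{child} of an old cell is a set obtained from it by replacing one element of $fe$ by $m_f$, for every $fe$ that it contains. Take the children as the new cells.

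Children have at most $n$ elements. They contain no pair $\{m_f,m_{\iota f}\}$, since the parent would then contain $fa$ and $\iota fa$. When $\varepsilon=0$, a face contains $m_f$ only if it contains $fe$. When $\varepsilon>0$, no face contains $fe$. So by stability every face lies in a child if $\varepsilon$ is a small positive rational. The conditions on cells are thus preserved.

A child contains every colour of its parent. Hence no surviving clash has a larger deficit than before, and $e$ is no longer a clash. Each new clash involves some $m_f$. Every cell containing $m_f$ contains the colour $f\omega$, as well as all the colours common to the old cells containing $fe$. So new clashes have smaller deficit than $e$. At each step, therefore, either the largest deficit decreases or the number of clashes attaining it does, and the process ends with no clashes.
\end{proof}

Call a vector of a $\QQ L$-module \emph{$L$-generic} if it generates a cyclic submodule of largest dimension. Such vectors form a nonempty Zariski-open set. For the rest of this section, $\spn{\Psi}$ denotes the linear span of $\Psi$.

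\begin{lemma}\label{l:nu}
Let $W$ be a finite-dimensional $\QQ K$-module.
\begin{enumerate}
\item If $L\le K$, then $\nu(L,W)\le\nu(K,W)$.
\item If a submodule $U$ is generated by $j$ vectors, then $\nu(K,W)\le j|K|+\nu(K,W/U)$.
\item If $W^K\ne0$, then $\nu(K,W)\ge|K|+\nu(K,W\ominus K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A $K$-configuration is an $L$-configuration.

(2) Take an optimal configuration in a submodule complementary to $U$, and add free orbits at $\pm u_1,\dots,\pm u_j$, where the $u_i$ generate $U$. A face contains at most one point from each pair $\pm ku_i$, and it meets the original configuration in a face or not at all.

(3) Take an optimal configuration $\cA$. By stability we may assume that its points are $K$-generic and that distinct orbits have distinct barycentres in $W^K$. Then some rational $K$-invariant functional $\lambda$ has maximum $1$, attained on exactly one orbit $Ka$. Map $\cA\smallsetminus Ka$ to $W/\spn{Ka}\cong W\ominus K$ by sending $b$ to the class $\bar b$ of $b/(1-\lambda(b))$.

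A nonzero functional $\eta$ on this quotient has a positive maximum on the points $\bar b$; scale it so that the maximum is $1$. Then $\lambda+\eta$ has maximum $1$ on $\cA$, attained on $Ka$ and at those $b$ with $\eta(\bar b)=1$. So the $\bar b$ form a configuration whose faces have at most $\nu(K,W)-|K|$ elements. If the quotient is zero, the face $Ka$ alone gives the inequality.
\end{proof}

\begin{proposition}\label{p:numu}
We have $\nu(K,W)=\mu(K,W)$ for all $K$ and $W$.
\end{proposition}

\begin{proof}
It suffices to show that $\nu$ satisfies the recursion \eqref{e:mu}. Let $W\neq0$, and let $n$ be the maximum of $|L|+\nu(L,W\ominus L)$ over the subgroups $L\le K$ with $W^L\ne0$. By parts (1) and (3) of Lemma \ref{l:nu}, $\nu(K,W)\ge n$.

For the reverse inequality, call a subset $\Phi$ of a $K$-configuration \emph{good} if
\[
|\Theta|+\nu(L,W/\spn{\Theta})\le n
\]
whenever $\Theta\subset\Phi$ is nonempty and $L\le K$ preserves $\Theta$. Otherwise call it \emph{bad}. Subsets of good sets are good, and good sets have at most $n$ elements. We shall construct a configuration whose faces are all good.

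\begin{claim}\label{cl:good}
Let $\Psi$ be good and $L$-invariant, and suppose that $W'=W/\spn{\Psi}$ has a nonzero $L$-fixed vector. Let $u$ be a point of the configuration whose $K$-orbit misses $\Psi$ and whose image in $W'$ is $L$-generic. Then $\Phi=\Psi\cup Lu$ is good.
\end{claim}

To see this, note first that
\[
|\Phi|+\nu(L,W/\spn{\Phi})=|\Psi|+|L|+\nu(L,W'\ominus L)\le n.
\]
If $\Psi$ is empty, this holds by the definition of $n$; otherwise it follows from Lemma \ref{l:nu}(3) and the goodness of $\Psi$. Now suppose that $\Theta\subset\Phi$ meets $Lu$ and is preserved by $L'\le K$. Then $L'$ preserves $\Theta\cap Ku=\Theta\cap Lu$, so $L'\le L$ because the action is free. Thus $\Phi\smallsetminus\Theta$ is a union of free $L'$-orbits. Parts (2) and (1) of Lemma \ref{l:nu} give
\[
|\Theta|+\nu(L',W/\spn{\Theta})\le|\Phi|+\nu(L',W/\spn{\Phi})\le|\Phi|+\nu(L,W/\spn{\Phi})\le n,
\]
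which proves the claim.

Let $\cA$ be a $K$-configuration that has bad faces, and let $k$ be the largest order of the stabilizer of a bad face. We enlarge $\cA$, without moving its points, so that every face whose stabilizer has order at least $k$ is good. Finitely many repetitions will then complete the proof.

\emph{Step 1: barycentric subdivision.} For each bad face $\Phi$ of $\cA$ we add, equivariantly, a \emph{cluster} $C_\Phi$. This is one free orbit of the stabilizer of $\Phi$, with all its points at a multiple $(1+\varepsilon)b_\Phi$ of the barycentre of $\Phi$. We arrange that every face of the enlarged configuration lies in a set
\begin{equation}\label{e:chain}
\Psi\cup C_{\Phi_1}\cup\dots\cup C_{\Phi_t},\qquad \Psi\subsetneq\Phi_1\subsetneq\dots\subsetneq\Phi_t,\quad t\ge0,
\end{equation}
where the $\Phi_i$ are bad faces of $\cA$, and $\Psi$ is empty or a good face of $\cA$.

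Add the clusters in order of decreasing $|\Phi|$. Suppose that those with $|\Phi|>j$ have been added, and that \eqref{e:chain} holds if $\Psi$ is also allowed to be a bad face of size at most $j$. Place the clusters with $|\Phi|=j$ at the barycentres $b_\Phi$. A face containing such a $C_\Phi$ contains $\Phi$, so the corresponding $\Psi$ is bad and must equal $\Phi$.

Now move these clusters to $(1+\varepsilon)b_\Phi$, for a small rational $\varepsilon>0$. By stability, a new face $\Theta$ lies in one of the previous sets \eqref{e:chain}, enlarged by $C_\Psi$ if $\Psi$ is bad of size $j$. In that case $\Theta$ cannot contain all of $\Psi$, since its functional would be larger on $C_\Psi$. So $\Theta\cap\cA$ is empty or a face of $\cA$ properly contained in $\Psi$, and we use it as the new first term of the chain. This completes the induction.

\emph{Step 2: perturbation.} If $\Psi\subsetneq\Phi$ are faces of $\cA$, defined by functionals $\lambda_\Psi,\lambda_\Phi$ with maximum $1$, then $\lambda_\Phi-\lambda_\Psi$ vanishes on $\Psi$ but not at $b_\Phi$. Also $b_\Phi\neq0$. Hence in \eqref{e:chain} the barycentres of the clusters are linearly independent modulo $\spn{\Psi}$. Both this property and \eqref{e:chain} survive small movements of the new points.

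Move the new $K$-orbits slightly, one at a time, in order of increasing $|\Phi|$. Require each point moved to be $L$-generic modulo the span of every $L$-invariant set of points already in their final positions, for every $L\le K$. These are finitely many nonempty Zariski-open conditions, so they can be met.

Let $\Theta$ be a face of the resulting configuration whose stabilizer $L$ has order at least $k$. Choose a set \eqref{e:chain} containing it, and discard the clusters that it misses. The $\Phi_i$ have distinct sizes, so $L$ preserves each of them. By the choice of $k$, it is the full stabilizer of each. Therefore
\[
\Theta=\Theta_0\cup Lu_1\cup\dots\cup Lu_t,
\]
where $\Theta_0\subset\Psi$ is good and $L$-invariant, and the clusters $C_{\Phi_i}=Lu_i$ lie in distinct $K$-orbits.

Put $\Theta_i=\Theta_{i-1}\cup Lu_i$. Averaging over $L$ shows that $\spn{\Theta_{i-1}}^L$ is spanned by $\spn{\Theta_0}^L$ and the barycentres of $Lu_1,\dots,Lu_{i-1}$. So the barycentre of $Lu_i$ gives a nonzero $L$-fixed vector in $W/\spn{\Theta_{i-1}}$. By $t$ applications of Claim \ref{cl:good}, $\Theta$ is good.
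\end{proof}

\subsection*{Proof of Theorem \ref{t:two}}
By Lemma \ref{l:colour} and Proposition \ref{p:numu}, a separated set exists exactly when $\mu(F,V)\le|F|/2$. If there is none, Lemma \ref{l:disjoint} shows that every $\Gamma_{G,X}$ is exponential. If there is one, remove $0$ from it, scale it into $\pi(H)$, and lift it bijectively to a set $A=A^{-1}\subset H$. Each $a\in A$ lies in the abelian normal subgroup $\langle a\rangle[H,H]$ of $H$, so Proposition \ref{p:suff} applies. \qed

\begin{example}
If no element of $F$ other than the identity fixes a nonzero vector, then $\mu(F,V)=\dim V$. Let $\Lambda\cong\ZZ^4$ be the ring of Hurwitz quaternions, and let its group $U$ of $24$ units act on $\Lambda^m$ by left multiplication. By Theorem \ref{t:two}, $\Lambda^m\rtimes U$ has polynomial geodesic growth if and only if $m\le3$. Cyclic submodules of $V$ have dimension at most four, so for $m=2,3$ no element has abelian normal closure of finite index. Thus the condition of \cite{BBES} is not necessary even for virtually abelian groups.
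\end{example}

\begin{remark}
In any class, \cite[Theorem 1]{Bodart} states that $\Gamma_{G,X}$ is subexponential if no two simple cycles through the vertex $H$ have velocities on a common facet of $P_X$. Given a separated set, the generating set in the proof of Proposition \ref{p:suff} has this property for large $N$. So, with no restriction on the class, $\mu(F,V)\le|F|/2$ holds if and only if $\Gamma_{G,X}$ is subexponential for some $X$.
\end{remark}

\section{Geodesic growth and rational points}\label{sec:h10}

We prove Theorem \ref{t:h10} by building groups in which a rational zero supplies an element as in the Main Theorem, while the absence of a zero forces an edge as in Proposition \ref{p:edge}.

\subsection*{Quadratic forms}
We begin with a known reduction to homogeneous equations (cf.~\cite{Mat}). By introducing unknowns for monomials, replace the given equation by a system of degree at most two in $t_1,\dots,t_k$. Homogenize it to a system of quadratic forms using a new unknown $t_0$, and add the equations
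\[
u^2-2v^2=t_0^2,\qquad v^2=t_1^2+\dots+t_k^2+w_1^2+\dots+w_4^2.
\]
A rational solution with $t_0=0$ is trivial. A solution of the original system extends to one with $t_0=1$, by taking a large solution of Pell's equation and using the four squares theorem.

After a linear change of variables we have finitely many rational quadratic forms $q=\sum q_{rs}x_rx_s$ in $x_1,\dots,x_m$ with two properties. They have a nontrivial common rational zero if and only if the given polynomial has a rational zero. Moreover, every nontrivial common rational zero satisfies $\sum x_r\ne0$.

\subsection*{The group}
Let $D=2^{2m}$, and choose a prime $p>20D$. Let $V$ be the rational group algebra of $C_p=\langle t\rangle$, with basis $e_i=t^i$ for $i\in\ZZ/p$. Distances in $\ZZ/p$ are measured around the cycle. List the set $B=\{2,4,\dots,2^{2m}\}\subset\ZZ/p$ as $b_1,b_1',\dots,b_m,b_m'$. Its nonzero differences are distinct, so two distinct points lie in at most one translate of $B$.

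Put $d_r=e_{b_r}+e_{b_r'}$. Let $\Sigma_0$ be the space of tensors $\sum\tau_{rs}\,d_r\otimes d_s$, where $(\tau_{rs})$ is a symmetric rational matrix with $\sum q_{rs}\tau_{rs}=0$ for each of our forms $q$. Let $\Sigma\subset\mathrm{Sym}^2V\subset V\otimes V$ be the sum of the $C_p$-translates of $\Sigma_0$. For $\sigma\in\Sigma$, the coordinate $\sigma_{ij}$ vanishes whenever $i$ and $j$ are more than $D$ apart.

Let $\ff=V\oplus\ff_2\oplus\ff_3$ be the free nilpotent Lie algebra of class three on $V$. Define a linear map $\beta\colon\mathrm{Sym}^2V\otimes V\to\ff_3\subset V^{\otimes3}$ by $\beta(z\otimes z\otimes v)=[z,[z,v]]$. In coordinates,
\[
\beta(T)_{ijk}=T_{ijk}-2T_{ikj}+T_{jki}.
\]
If $\beta(T)=0$, then each of $T_{ijk},T_{ikj},T_{jki}$ is the mean of the other two, so $T$ is symmetric in all three indices.

Put $\fg=\ff/\beta(\Sigma\otimes V)$. Let $H$ be the subgroup of $(\fg,*)$ generated by the $e_i$, and let $G=H\rtimes C_p$. The group $H$ is the quotient of the free nilpotent group of class three and rank $p$ by its intersection with $\beta(\Sigma\otimes V)$. This central subgroup can be computed by linear algebra, so we can compute a finite presentation of $G$.

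\subsection*{Proof of Theorem \ref{t:h10}}
Suppose that $(x_r)$ is a nontrivial common rational zero, and put $a=\sum x_rd_r$. Then $a\otimes a\in\Sigma_0$, so $[a,[a,\fg]]=0$. Since $[\fg,\fg]$ is abelian, so is the ideal $\QQ a+[a,\fg]$.

The coordinates of $a$ have nonzero sum and are not all equal. Hence $a$ is a unit of $\QQ C_p\cong\QQ\times\QQ(e^{2\pi i/p})$, and its translates span $V$. Some positive multiple $x$ of $a$ lies in $H$. Its normal closure in $G$ has finite-index image in $H/[H,H]$, and so has finite index in the nilpotent group $H$. Its normal closure in $H$ lies in the abelian ideal above. By the Main Theorem, $G$ has polynomial geodesic growth.

Conversely, suppose that $\Gamma_{G,X}$ is bounded by a polynomial. By Lemma \ref{l:disjoint}, $A_X$ is separated. The face of $P_X=\conv(C_pA_X)$ on which the sum of the coordinates is largest is $C_p$-invariant, so it contains the orbit of some $a\in A_X$. Take a facet containing this face. If it contains $t^ib$ with $b\in A_X$, then $b$ and $a$ lie on a common facet, so $b=a$. The facet is therefore $\conv(C_pa)$. It has dimension $p-1$, so it is a simplex with linearly independent vertices.

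Thus $a$ and $t^fa$ are the endpoints of an edge of $P_X$ for each $f\ne0$ in $\ZZ/p$. Let $\Pi_f$ be the plane that they span. By Proposition \ref{p:edge}, there is a nonzero $z\in\Pi_f$ with $[z,[z,z']]=0$ for all $z'\in\Pi_f$. For each such $z'$, the description of $\ker\beta$ gives tensors $\sigma^k\in\Sigma$ such that
\begin{equation}\label{e:sym}
z_iz_jz'_k-\sigma^k_{ij}=z_iz_kz'_j-\sigma^j_{ik}\qquad\text{for all }i,j,k\in\ZZ/p.
\end{equation}

We show first that the support of $a$ has diameter at most $2D$. Take $z'$ independent of $z$, and fix $i$ with $z_i\neq0$. By \eqref{e:sym}, $z_jz'_k=z_kz'_j$ whenever $j$ and $k$ are both more than $D$ from $i$. So $\Pi_f$ contains a nonzero vector $y_f=(\alpha_f+\alpha'_ft^f)a$ whose support has diameter at most $2D$. From now on let $f=(p-1)/2\ge10D$. We have
\[
(\alpha_f+\alpha'_ft^f)\,y_1=(\alpha_1+\alpha'_1t)\,y_f.
\]
The support of the right side has diameter at most $2D+1$. If $\alpha_f\alpha'_f\ne0$, the support of the left side would contain two points at distance $f$. So $\alpha_f\alpha_f'=0$, and $a$ is a multiple of a translate of $y_f$, as required.

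The supports of $a$ and $t^fa$ are therefore at least $8D$ apart. Rescaling $z\in\Pi_f$, we can name these two vectors $v$ and $z'$, in some order, so that $z=v+cz'$ for a scalar $c$. Let $I$ be the set of points within distance $D$ of the support of $v$, and choose $k$ with $z'_k\neq0$. For $i,j\in I$ we have $z_i=v_i$ and $z_j=v_j$, and the right side of \eqref{e:sym} vanishes. So $\sigma=\sigma^k/z'_k\in\Sigma$ satisfies
\[
\sigma_{ij}=v_iv_j\qquad\text{for all }i,j\in I.
\]

Write $\sigma$ as a sum of one tensor from each translate $t^g\Sigma_0$. Take $i$ in the support of $v$. Since $\sigma_{ii}\ne0$, there is a $g$ with $i\in g+B$ whose summand has a nonzero matrix $(\tau_{rs})$. Then $g+B\subset I$. No other translate of $B$ contains both $g+b_r$ and $g+b'_s$, so
\[
\tau_{rs}=\sigma_{g+b_r,\,g+b_s'}=v_{g+b_r}\,v_{g+b_s'}\qquad\text{for all }r,s.
\]
Thus the symmetric matrix $(\tau_{rs})$ has rank one, and is a nonzero multiple of $(x_rx_s)$ for some nonzero $(x_r)\in\QQ^m$. By the definition of $\Sigma_0$, this vector is a common zero of our quadratic forms. \qed

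\end{document}
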